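\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\L{\mathcal{L}}
\def\I{\mathcal{I}}
\def\S{\mathcal{S}}
\def\tt{\mathcal{T}}
\def\i{\mathbf{i}}
\def\j{\mathbf{j}}
\def\k{\mathbf{k}}
\def\x{\mathbf{x}}

\title{A short proof of the Baker--Koivusalo theorem on shrinking targets
and recurrence for overlapping iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baker and Koivusalo proved that for typical overlapping iterated function
systems with a common positive diagonal linear part, shrinking target sets and
recurrence sets have positive Lebesgue measure even when the targets shrink
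exponentially fast. We give a short, self-contained proof of all four parts of
their theorem, based on one $L^2$ estimate for a sum of Fourier transforms.

The argument also proves more. The linear part need not be diagonal, each set
in the theorem has full measure in the self-affine set, and the approximating
function need not be monotone or regular.
\end{abstract}

\section{Introduction}

\subsection{Systems with many orbits}
When the pieces of a self-affine set overlap, a point of the set may have many
forward orbits. Baker and Koivusalo \cite{BK} asked how closely the best of
these orbits can approach a prescribed target, or return to the starting point.
The purpose of this paper is to give a short proof of their main theorem. We
first recall the objects involved.

\subsection{Self-affine sets}
Throughout, $\I$ is a finite set with $m$ elements and $A$ is an invertible
$d\times d$ matrix with Euclidean operator norm $\|A\|<1$. Each
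$\tt=(t_i)_{i\in\I}\in\R^{md}$ determines an iterated function system
$\S=\{S_i(x)=Ax+t_i\}_{i\in\I}$. Its self-affine set is the unique non-empty
compact set $X$ with $X=\bigcup_{i}S_i(X)$. For a word $\i=(i_1,\dots,i_n)$ we
write $|\i|=n$ and $S_\i=S_{i_1}\circ\dots\circ S_{i_n}$. The possible positions
of a point $y$ at time $n$ are the points $S_\i^{-1}(y)$ with $\i\in\I^n$. We put
\[
\lambda=m\,|\det A|.
\]
The typical behaviour of this family has been studied since the work of
Falconer \cite{Fal} and Solomyak \cite{Sol}. If $\|A\|<1/2$ and $\lambda>1$,
then $X$ has positive Lebesgue measure for almost every $\tt$ (see \cite{JPS}).

\subsection{Shrinking targets}
The shrinking target problem of Hill and Velani \cite{HV} concerns orbits that
enter a sequence of small balls infinitely often; see \cite{HHL} for a recent
survey. Given $h:\N\to[0,\infty)$ and $\x=(x_n)\in X^\N$, put
$r_h(n)=(h(n)/\lambda^n)^{1/d}$ and
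\[
W(\S,\x,h)=\left\{y\in X: S_\i^{-1}(y)\in B\big(x_{|\i|},r_h(|\i|)\big)
\text{ for infinitely many words }\i\right\}.
\]
We write $W(\S,z,h)$ when $x_n=z$ for all $n$. The radius is chosen so that the
$m^n$ ellipsoids $S_\i(B(x_n,r_h(n)))$ of generation $n$ have total volume
proportional to $h(n)$. Our balls are open. Closed balls give larger sets, so
our theorem holds for them too.

\subsection{Recurrence}
In quantitative recurrence, which goes back to Boshernitzan \cite{Bos}, the
target is centred at the starting point. The corresponding set is
\[
R(\S,h)=\left\{y\in X: S_\i^{-1}(y)\in B\big(y,r_h(|\i|)\big)
\text{ for infinitely many words }\i\right\}.
\]
Both $W(\S,\x,h)$ and $R(\S,h)$ are Lebesgue null if $\sum_n h(n)<\infty$
\cite[Theorem 4.3]{BK}. The difficulty lies in the divergent case.

\section{Statements of results}
The coding map $\pi:\I^\N\to X$ is $\pi(\i)=\sum_{l\ge0}A^lt_{i_{l+1}}$. Like
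$\S$ and $X$, it depends on $\tt$, and we suppress this from the notation. The
upper density of $B\subset\N$ is
$\overline d(B)=\limsup_{N}\#(B\cap[1,N])/N$. Following \cite{Bak,BK}, let $H$
be the set of functions $h:\N\to[0,\infty)$ for which there is an $\epsilon>0$
such that
\[
\sum_{n\in B}h(n)=\infty\quad\text{whenever}\quad \overline d(B)>1-\epsilon.
\]
For example, $h(n)=1/n$ belongs to $H$. One says that $h$ is \emph{decaying
regularly} if $\inf_n h(n+1)/h(n)>0$. The theorem that we reprove is the
following.

\begin{thm}[{Baker and Koivusalo \cite[Theorem 2.1]{BK}}]\label{BK thm}
Let $A$ be a positive diagonal matrix with $\|A\|<1/2$ and $\lambda>1$.
\begin{enumerate}
\item For almost every $\tt$, the set $W(\S,\x,h)$ has positive Lebesgue
measure for all $\x\in X^\N$ and $h\in H$.
\item For almost every $\tt$, the set $W(\S,z,h)$ has full Lebesgue measure in
$X$ for all $z\in X$ and all $h\in H$ that are decreasing and decaying
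regularly.
\item Let $U\subset\R^{md}$ be open, let $\i\in\I^\N$, and suppose that
$\pi(\i)\in\operatorname{int}X$ for almost every $\tt\in U$. Then for almost
every $\tt\in U$ and all $h$ as in statement 2, almost every $y\in X$ admits a
sequence $\j\in\I^\N$ with $S_{j_1\dots j_n}^{-1}(y)\in B(\pi(\i),r_h(n))$ for
infinitely many $n$.
\item For almost every $\tt$, the set $R(\S,h)$ has positive Lebesgue measure
for all $h\in H$.
\end{enumerate}
\end{thm}

We prove it in a stronger form.

\begin{thm}\label{Main thm}
Let $A$ be an invertible matrix with $\|A\|<1/2$ and $\lambda>1$. For Lebesgue
almost every $\tt\in\R^{md}$, the set $X$ has positive Lebesgue measure and the
following statements hold for every $h\in H$.
\begin{enumerate}
\item For every $\x\in X^\N$, Lebesgue almost every $y\in X$ belongs to
$W(\S,\x,h)$.
\item For every $z\in\operatorname{int}X$, Lebesgue almost every $y\in X$ admits
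a sequence $\j\in\I^\N$ with $S_{j_1\dots j_n}^{-1}(y)\in B(z,r_h(n))$ for
infinitely many $n$.
\item Lebesgue almost every $y\in X$ belongs to $R(\S,h)$.
\end{enumerate}
\end{thm}

Statement 1 contains the first two statements of Theorem \ref{BK thm}.
Statement 2, with $z=\pi(\i)$, contains the third. Statement 3 contains the
fourth, and confirms for these systems the expectation in \cite[Section 2]{BK}
that the recurrence sets have full measure.

\begin{remark}
The only earlier proof of Theorem \ref{BK thm} that we know of is the original
one. It selects well separated subfamilies of the ellipsoids with a lemma from
\cite{Bak}, estimates intersections of rectangles from different generations,
and applies the Kochen--Stone lemma. To reach full measure it adds a covering
lemma, a density point argument and a differentiation theorem from \cite{Shm}.
Recurrence is treated by a parallel argument.

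None of these steps is needed here. We put a smooth bump on every ellipsoid,
average over many generations, and bound the $L^2$ norm of the average on the
Fourier side. Taking absolute values there removes the centres $x_n$. Only the
volumes of the ellipsoids enter the estimate, so $A$ need not be diagonal. Apart
from elementary measure theory, we use only Plancherel's theorem and weak
compactness in $L^2$.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. Persson and Reeve \cite{PR} studied
limsup sets through weakly convergent measures carried by the defining sets, and
bounded the energies of these measures by Fourier analysis. They obtained
Hausdorff dimension and large intersection results, and Lemma \ref{criterion} is
an $L^2$ analogue of their criterion. Its proof includes the equivalence of an
absolutely continuous self-affine measure with Lebesgue measure on $X$.
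Equivalences of this kind are due to Mauldin and Simon \cite{MS} and Shmerkin
\cite{Shm}. Lemma \ref{transversality} is the transversality estimate of
\cite{Fal,Sol}, in a Gaussian version of the Fourier form used by Feng and Feng
\cite{FF}. Sorting pairs of words by their common prefix is standard; see
\cite{PS,BS}.

From \cite[Section 5]{BK} we take three ideas: changing $x_n$ only translates
generation $n$, recurrence amounts to approximation by periodic points, and a
single orbit can be built by concatenating words. What we add is the estimate
across generations in Lemma \ref{key lemma}, together with the description of
$H$ in Lemma \ref{H lemma} that makes it apply to all $h\in H$ at once.
Everything that we use is proved below.
\end{remark}

Section \ref{Preliminaries} fixes notation and contains three short lemmas.
Theorem \ref{Main thm} is proved in Section \ref{Proof section}.

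\section{Preliminaries}\label{Preliminaries}

\subsection{Notation}
From now on $\|A\|<1/2$ and $\lambda>1$, so in particular $m\ge2$. We write
$\L_d$ for Lebesgue measure, and $f\ll g$ if $f\le Cg$ with $C$ depending only
on $A$, $m$ and $d$. The Fourier transform of a finite measure is
$\widehat\nu(\xi)=\int e^{-\sqrt{-1}\langle\xi,y\rangle}\,d\nu(y)$, and
similarly for a function. The symbol $\E$ denotes expectation when the $t_i$ are
independent standard Gaussian vectors in $\R^d$. This distribution of $\tt$ has
the same null sets as Lebesgue measure on $\R^{md}$.

Let $\mu$ be the image under $\pi$ of the uniform Bernoulli measure on $\I^\N$.
It is a probability measure on $X$, and for every $n$,
\begin{equation}\label{self-affinity}
\mu=m^{-n}\sum_{\i\in\I^n}\mu\circ S_\i^{-1}.
\end{equation}

\subsection{Technical results}
It is immediate from the definition that if $h\in H$, then $\min\{h,1\}\in H$,
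and $n\mapsto c\,h(n+k)$ belongs to $H$ for all $c>0$ and integers $k\geq0$. Our
first lemma says that every $h\in H$ is often at least comparable to $1/n$.

\begin{lemma}\label{H lemma}
For every $h\in H$ there is a $q\in\N$ such that, for all sufficiently large
$N$,
\[
\#\left\{n\le N: h(n)\ge\frac1{qN}\right\}\ge\frac Nq.
\]
\end{lemma}

\begin{proof}
Suppose not. Taking $q=2^k$, we find for each $k\geq1$ an $N_k\ge k$ such that
the set $B_k=\{n\le N_k:h(n)<2^{-k}/N_k\}$ has more than $(1-2^{-k})N_k$
elements. Then $B=\bigcup_kB_k$ has upper density $1$, while
$\sum_{n\in B}h(n)\le\sum_k2^{-k}<\infty$. This contradicts $h\in H$.
\end{proof}

The next lemma is our criterion for full measure. It holds for every $\tt$.

\begin{lemma}\label{criterion}
Let $Z\subset\R^d$ be a Borel set, and let $F_N\in L^2(\R^d)$ be non-negative
functions that vanish outside $Z$. Suppose that
\[
\liminf_{N\to\infty}\|F_N\|_2<\infty\qquad\text{and}\qquad
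\int fF_N\,d\L_d\to\int f\,d\mu\quad\text{for all }f\in C_c^\infty(\R^d).
\]
Then $\L_d(X)>0$ and $\L_d(X\setminus Z)=0$.
\end{lemma}

\begin{proof}
A subsequence of $(F_N)$ converges weakly in $L^2$ to some $\phi$. Then $\phi$
is a density for $\mu$, and $\phi=0$ almost everywhere outside $Z$. Let
$V=\{y\in X:\phi(y)>0\}$. Since $\mu(V)=1$ we have $\L_d(V)>0$. It remains to
show that $K=X\setminus V$ is Lebesgue null.

By \eqref{self-affinity}, $\phi\ge\lambda^{-|\i|}\,\phi\circ S_\i^{-1}$ almost
everywhere, so $S_\i(V)\subset V$ up to a null set for every word $\i$. Let
$D=X-X$. Given $y\in X$ and $n\in\N$, choose $\i\in\I^n$ with $y\in S_\i(X)$.
Then $S_\i(V)\subset y+A^nD$, and so
\[
\int_D\chi_V(y+A^nu)\,du=\frac{\L_d(V\cap(y+A^nD))}{|\det A|^n}
\ge\frac{\L_d(S_\i(V))}{|\det A|^n}=\L_d(V).
\]
Integrating over $y\in K$, where $\chi_V(y)=0$, gives
\[
\L_d(K)\,\L_d(V)\le\int_D\big\|\chi_V(\,\cdot+A^nu)-\chi_V\big\|_1\,du.
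\]
The right hand side tends to $0$ as $n\to\infty$, because $D$ is compact and
translation is continuous in $L^1$. Hence $\L_d(K)=0$.
\end{proof}

Finally we record the transversality estimate.

\begin{lemma}\label{transversality}
There is a $\kappa>0$, depending only on $\|A\|$, with the following property.
If $\i,\j\in\I^\N$ agree in their first $k\ge0$ places and
$i_{k+1}\ne j_{k+1}$, then for all $\xi\in\R^d$,
\[
\E\cos\langle\xi,\pi(\i)-\pi(\j)\rangle\le\exp\big(-\kappa|(A^k)^\top\xi|^2\big).
\]
\end{lemma}

\begin{proof}
In $\pi(\i)-\pi(\j)=\sum_{l\ge k}A^l(t_{i_{l+1}}-t_{j_{l+1}})$, the coefficient
of the vector $t_{i_{k+1}}$ is $A^k(\mathrm{Id}+P)$, where
$P=\sum_{l\ge1}\epsilon_lA^l$ with $\epsilon_l\in\{-1,0,1\}$. We have
$\|P\|\le\rho:=\|A\|/(1-\|A\|)<1$. Since the $t_i$ are independent,
$Y=\langle\xi,\pi(\i)-\pi(\j)\rangle$ is a centred Gaussian variable with
\[
\operatorname{Var}Y\ge|(\mathrm{Id}+P)^\top(A^k)^\top\xi|^2
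\ge(1-\rho)^2|(A^k)^\top\xi|^2.
\]
As $\E\cos Y=e^{-\operatorname{Var}Y/2}$, we may take $\kappa=(1-\rho)^2/2$.
\end{proof}

\section{Proof of Theorem \ref{Main thm}}\label{Proof section}
We treat shrinking targets and recurrence together. For each word $\i$, fix an
infinite sequence $\widetilde{\i}\in\I^\N$ that begins with $\i$ and does not
depend on $\tt$. Let $p_\i=\pi(\widetilde{\i}\,)\in S_\i(X)$.

\begin{prop}\label{main prop}
For almost every $\tt$ we have $\L_d(X)>0$, and the following holds. For every
$h\in H$ and every sequence $v_n\to0$ in $\R^d$, Lebesgue almost every $y\in X$
belongs to
\[
Z_n=\bigcup_{\i\in\I^n}\big(p_\i+v_n+A^nB(0,r_h(n))\big)
\]
for infinitely many $n$.
\end{prop}

Let $\nu_n$ be the probability measure that places mass $m^{-n}$ at $p_\i$ for
each $\i\in\I^n$. Fix a smooth probability density $\psi$ supported in $B(0,1)$.
For $\delta\in(0,1]$ define
\[
\psi_{n,\delta}(y)=\frac{\psi(L^{-1}y)}{|\det L|},\qquad\text{where }
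L=(\delta/\lambda^n)^{1/d}A^n.
\]
This is a probability density supported in
$A^nB(0,(\delta/\lambda^n)^{1/d})\subset B(0,2^{-n})$. Since
$\widehat\psi_{n,\delta}(\xi)=\widehat\psi(L^\top\xi)$ and
$|\det L|=\delta m^{-n}$, we have
\begin{equation}\label{bump}
|\widehat\psi_{n,\delta}|\le1\qquad\text{and}\qquad
\int|\widehat\psi_{n,\delta}(\xi)|\,d\xi\ll\frac{m^n}{\delta}.
\end{equation}
A single density $\nu_n*\psi_{n,\delta}$ has $L^2$ norm at least
$\|\psi\|_2\,\delta^{-1/2}$. The next lemma shows that averaging over about
$1/\delta$ generations removes this loss.

\begin{lemma}\label{key lemma}
Let $J\subset\N$ be finite, let $\delta_n\in(0,1]$ for $n\in J$, and put
\[
\Delta=\sum_{n\in J}\delta_n,\qquad
\Phi=\Big\|\sum_{n\in J}\delta_n\,|\widehat\nu_n|\,
|\widehat\psi_{n,\delta_n}|\Big\|_2.
\]
Then $\E\,\Phi^2\ll\Delta^2+\Delta$.
\end{lemma}

\begin{proof}
We have
$|\widehat\nu_n(\xi)|^2=m^{-2n}\sum_{\i,\j\in\I^n}\cos\langle\xi,p_\i-p_\j\rangle$.
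The pairs with $\i=\j$ contribute $m^{-n}$. For $0\leq k<n$, the proportion of
pairs whose longest common prefix has length $k$ is at most $m^{-k}$. So by
Lemma \ref{transversality},
\[
\E|\widehat\nu_n(\xi)|^2\le m^{-n}+G(\xi)^2,\qquad\text{where }
G(\xi)=\Big(\sum_{k\ge0}m^{-k}\exp\big(-\kappa|(A^k)^\top\xi|^2\big)\Big)^{1/2}.
\]
A change of variables in each term gives
$\|G\|_2^2\ll\sum_{k\geq 0}\lambda^{-k}\ll1$.

Write $g_n=|\widehat\psi_{n,\delta_n}|$. For each fixed $\xi$, Minkowski's
inequality with respect to $\tt$ and the bound $g_n\le1$ give
\[
\Big(\E\Big(\sum_{n\in J}\delta_n|\widehat\nu_n(\xi)|\,g_n(\xi)\Big)^2\Big)^{1/2}
\le\Delta\,G(\xi)+\sum_{n\in J}\delta_nm^{-n/2}g_n(\xi).
\]
We square this and integrate over $\xi$. The first term on the right contributes
$\ll\Delta^2$. For the second, we use $g_ng_k\le g_n$ and \eqref{bump} to obtain
\[
\int\Big(\sum_{n\in J}\delta_nm^{-n/2}g_n\Big)^2d\xi
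\ll\sum_{\substack{n,k\in J\\ n\le k}}\delta_n\delta_k\,m^{-(n+k)/2}\,
\frac{m^n}{\delta_n}
\le\sum_{k\in J}\delta_k\sum_{n\le k}m^{-(k-n)/2}\ll\Delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{main prop}]
For $q,N\in\N$, let $\Phi_{q,N}$ be the quantity $\Phi$ of Lemma \ref{key lemma}
with $J=\{1,\dots,N\}$ and $\delta_n=1/(qN)$. Here $\Delta\le1$, so
$\E\,\Phi_{q,N}^2\ll1$. By Fatou's lemma, almost every $\tt$ satisfies
\begin{equation}\label{good parameters}
\liminf_{N\to\infty}\Phi_{q,N}<\infty\qquad\text{for all }q\in\N.
\end{equation}
This condition involves neither $h$ nor $(v_n)$. Fix such a $\tt$.

Now let $h\in H$, $v_n\to0$ and $M\in\N$ be given, and take $q$ from Lemma
\ref{H lemma}. For large $N$, the set
$J_N=\{M\le n\le N:h(n)\ge1/(qN)\}$ has at least $N/(2q)$ elements. Define
\[
F_N=\frac1{\#J_N}\sum_{n\in J_N}u_{n,N},\qquad\text{where }
u_{n,N}(y)=\big(\nu_n*\psi_{n,1/(qN)}\big)(y-v_n).
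\]
We check the hypotheses of Lemma \ref{criterion} with $Z=\bigcup_{n\ge M}Z_n$.

First, for $n\in J_N$ the function $u_{n,N}$ vanishes outside $Z_n$, because
$1/(qN)\le h(n)$. So $F_N$ vanishes outside $Z$.

Second, translating a function does not change the modulus of its Fourier
transform. Hence
\[
|\widehat F_N|\le\frac{2q}N\sum_{n=1}^N|\widehat\nu_n|\,|\widehat\psi_{n,1/(qN)}|,
\]
and Plancherel's theorem gives $\|F_N\|_2\ll q^2\Phi_{q,N}$. By
\eqref{good parameters}, $\liminf_N\|F_N\|_2<\infty$.

Third, let $f\in C_c^\infty(\R^d)$. Each set $S_\i(X)$ with $\i\in\I^n$ contains
$p_\i$ and has diameter at most $2^{-n}\operatorname{diam}X$. So
\eqref{self-affinity} gives
\[
\Big|\int fu_{n,N}\,d\L_d-\int f\,d\mu\Big|
\le\|\nabla f\|_\infty\big(2^{-n}\operatorname{diam}X+2^{-n}+|v_n|\big).
\]
This bound is independent of $N$ and tends to $0$ as $n\to\infty$. Since
$\#J_N\to\infty$, it follows that $\int fF_N\,d\L_d\to\int f\,d\mu$.

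By Lemma \ref{criterion}, $\L_d(X)>0$ and almost every $y\in X$ lies in
$\bigcup_{n\ge M}Z_n$. As $M$ was arbitrary, the proposition follows.
\end{proof}

We apply Proposition \ref{main prop} with two choices of the sequences
$\widetilde{\i}$, and discard the union of the two null sets of parameters.

\subsection{Proof of Theorem \ref{Main thm}.1}
Fix $a\in\I$ and take $\widetilde{\i}=\i aaa\dots$. Then $p_\i=S_\i(x_*)$, where
$x_*=\pi(aaa\dots)$. Given $\x\in X^\N$, let $v_n=A^n(x_n-x_*)$, which tends to
$0$. For $\i\in\I^n$,
\[
p_\i+v_n+A^nB(0,r_h(n))=S_\i\big(B(x_n,r_h(n))\big).
\]
So the points of $X$ that lie in infinitely many $Z_n$ are exactly the points of
$W(\S,\x,h)$, and Proposition \ref{main prop} gives the result. \qed

\subsection{Proof of Theorem \ref{Main thm}.2}
Fix $\tt$ for which statement 1 holds for all $h\in H$, and let
$z\in\operatorname{int}X$ and $h\in H$. Replacing $h$ by $\min\{h,1\}$, we may
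assume that $B(z,r_h(n))\subset X$ for all large $n$. For $k\ge0$ let
$h_k(n)=\lambda^{-k}h(n+k)$. Then $h_k\in H$ and $r_{h_k}(n)=r_h(n+k)$. By
statement 1, the set
\[
E=\bigcup_{k\ge0}\big(X\setminus W(\S,z,h_k)\big)
\]
is null. So almost every $y\in X$ satisfies $S_\i^{-1}(y)\notin E$ for every
word $\i$, including the empty word, for which $S_\i$ is the identity. Fix such
a $y$.

Suppose that $\i$ is a word with $S_\i^{-1}(y)\in X$. Then
$S_\i^{-1}(y)\in W(\S,z,h_{|\i|})$, so there are arbitrarily long words $\k$
with
\[
S_{\i\k}^{-1}(y)=S_\k^{-1}\big(S_\i^{-1}(y)\big)\in B\big(z,r_h(|\i\k|)\big).
\]
If $\k$ is long enough, this ball lies in $X$, and we can repeat the step with
$\i\k$ in place of $\i$. Starting from the empty word, we obtain an infinite
sequence of words, each properly extending the last. Their limit $\j\in\I^\N$
has the required property. \qed

\subsection{Proof of Theorem \ref{Main thm}.3}
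Take $\widetilde{\i}=\i\i\i\dots$, so that $p_\i$ is the fixed point of $S_\i$.
Apply Proposition \ref{main prop} with $v_n=0$ and with $2^{-d}h\in H$ in place
of $h$. For almost every $y\in X$ there are then infinitely many $n$ for which
$y=p_\i+A^nu$ with $\i\in\I^n$ and $|u|<r_h(n)/2$. For each of these we have
$S_\i^{-1}(y)=p_\i+u$, and therefore
\[
|S_\i^{-1}(y)-y|=|u-A^nu|\le2|u|<r_h(n).
\]
Hence $y\in R(\S,h)$. This completes the proof of Theorem \ref{Main thm}, and so
of Theorem \ref{BK thm}. \qed

\begin{remark}
If the null set of parameters is allowed to depend on $h$, then the condition
$h\in H$ can be weakened to $\sum_nh(n)=\infty$. Given such an $h$ and
$M\in\N$, apply Lemma \ref{key lemma} with $J=\{M\le n\le N:h(n)>0\}$ and
$\delta_n=\min\{h(n),1\}$. Then $\Delta\to\infty$ as $N\to\infty$, and Fatou's
lemma gives $\liminf_N\Phi/\Delta<\infty$ for almost every $\tt$. For such $\tt$
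and any $v_n\to 0$, the functions
\[
F_N(y)=\frac1\Delta\sum_{n\in J}\delta_n\,(\nu_n*\psi_{n,\delta_n})(y-v_n)
\]
satisfy the hypotheses of Lemma \ref{criterion}, by the same three checks as
above. So Proposition \ref{main prop} holds for this $h$. The deductions of
statements 1--3 apply the proposition to only countably many functions derived
from $h$, each with divergent sum. Together with \cite[Theorem 4.3]{BK}, this
shows that for fixed $h$ and almost every $\tt$, the sets $W(\S,\x,h)$ and
$R(\S,h)$ are null or of full measure in $X$ according as $\sum_nh(n)$ converges
or diverges.
\end{remark}

\end{document}
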